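\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Mx}{\mathcal M}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Orientation-preserving Young measures for $p\ge d$]{Orientation-preserving Young measures at and above the critical exponent}
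\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koumatos, Rindler and Wiedemann characterized the Young measures generated by gradients of $W^{1,p}$-maps with positive Jacobian, for $p$ below the dimension $d$. We prove that in every dimension their characterization holds for all $d\le p\le\infty$, provided that the measure gives no mass to singular matrices. The proof replaces a generating sequence, on a small set, by simplicial maps with connected fibers, which are then inflated. The proviso cannot be omitted. For $d\ge9$ it cannot even be weakened to invertibility of the barycenter. An application to relaxation is given.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be open and bounded with $|\partial\Omega|=0$. The oscillations of an $L^p$-bounded sequence of gradients $(\nabla u_j)$ are recorded, along a subsequence, by a \textbf{Young measure}. This is a family $\nu=(\nu_x)_{x\in\Omega}$ of probability measures on $\R^{d\times d}$ such that $f(\nabla u_j)\rightharpoonup\int f\dd\nu_x$ for all bounded continuous $f$. By the Kinderlehrer--Pedregal Theorem \cite{KP91,KP94}, the families generated in this way are those with the following properties:
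\begin{itemize}
\item[(I)] $\int_\Omega\int|A|^p\dd\nu_x(A)\dd x<\infty$.
\item[(II)] $\int A\dd\nu_x(A)=\nabla u(x)$ a.e., for an \textbf{underlying deformation} $u\in W^{1,p}(\Omega;\R^d)$.
\item[(III)] $h(\nabla u(x))\le\int h\dd\nu_x$ a.e., for every quasiconvex $h$ with $|h(A)|\le C(1+|A|^p)$.
\end{itemize}
For $p=\infty$, condition (I) means that the $\nu_x$ are supported in a fixed ball, (III) carries no growth restriction, and ``$p$-equiintegrable'' means bounded.

Deformations of an elastic body must be \textbf{strictly orientation-preserving}, that is, $\det\nabla u_j>0$ a.e. This forces a fourth condition:
\begin{itemize}
\item[(IV)] $\supp\nu_x\subset\{\det\ge0\}$ for a.e.\ $x$.
\end{itemize}
Koumatos, Rindler and Wiedemann \cite{KRW} proved that, for $1<p<d$, conditions (I)--(IV) characterize the Young measures of strictly orientation-preserving sequences, and that the boundary values of $u$ can be kept. Their proof uses laminates along which the determinant is not weakly continuous, and these do not exist for $p\ge d$. They also noted that in this range their statement fails for $\nu_x=\delta_0$.

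We show that only singular matrices can cause such a failure. Call $\nu$ \textbf{nondegenerate} if
\[
\nu_x(\{\det=0\})=0\qquad\text{for a.e.\ }x\in\Omega .
\]
For a stored energy that is infinite on singular matrices, as is usual in elasticity, every Young measure of finite energy is nondegenerate.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $p\in[d,\infty]$. For a nondegenerate Young measure $\nu$ the following are equivalent:
\begin{itemize}
\item[(i)] $\nu$ is generated by the gradients of a bounded sequence $(u_j)\subset W^{1,p}(\Omega;\R^d)$ of strictly orientation-preserving maps.
\item[(ii)] Conditions (I)--(IV) hold.
\end{itemize}
In this case one can arrange that $(\nabla u_j)$ is $p$-equiintegrable, that $u_j-u$ has compact support and tends to zero uniformly, and that $\#u_j^{-1}(y)=\#u^{-1}(y)$ for a.e.\ $y$.
\end{theorem}

Together with \cite{KRW}, this gives the equivalence for nondegenerate measures in the whole range $1<p\le\infty$. The last assertion shows that the $u_j$ are injective a.e.\ whenever $u$ is.

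\begin{remark}
The earlier characterizations for $p\ge d$ known to us are planar and involve a bound on the distortion or on the inverse. They concern quasiregular maps \cite{AF}, quasiconformal maps \cite{BKa} and bi-Lipschitz maps \cite{BKr}; see also \cite{AFGKK} for maps of integrable distortion. The results on prescribed Jacobians in \cite{KRW15} require $p<d$. Relaxation under determinant constraints is studied in \cite{CD}. For maps from $\R^2$ to $\R^3$, where the extra dimension allows folding, a generation theorem under the rank-two constraint was recently proved in \cite{NPP}.
\end{remark}

Some assumption beyond (I)--(IV) is needed in every dimension; see Section~\ref{sc:remarks}. One might hope that the macroscopic condition $\det\nabla u>0$ is enough. This is false.

\begin{theorem}\label{thm:counter}
Let $d\ge9$. There is a compactly supported homogeneous Young measure that satisfies (I)--(IV), has the identity matrix as its barycenter, and is not generated by any $W^{1,d}$-bounded sequence of strictly orientation-preserving maps.
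\end{theorem}

This measure is generated by Lipschitz maps with $\det\nabla u_j\ge0$. So, in contrast to the case $p<d$, the weak and the strict constraint lead to different classes of measures. We do not characterize the degenerate measures that can be generated, and we leave open whether Theorem~\ref{thm:counter} holds for $d\le8$.

Theorem~\ref{thm:main} also has a consequence for relaxation.

\begin{corollary}\label{cor:relax}
Let $d\le p<\infty$, let $\bar u\in W^{1,p}(\Omega;\R^d)$, and let $f$ be a Carath\'eodory function with $|f(x,A)|\le C(1+|A|^p)$. Then
\[
\inf_v\int_\Omega f(x,\nabla v)\dd x=\inf_\nu\int_\Omega\int f(x,A)\dd\nu_x(A)\dd x .
\]
Here $v$ ranges over the strictly orientation-preserving maps in $\bar u+W^{1,p}_0$, and $\nu$ over the nondegenerate measures satisfying (I)--(IV) with $u\in\bar u+W_0^{1,p}$.
\end{corollary}

One implication of the main theorem is immediate.

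\begin{proof}[Proof of ``(i)$\Rightarrow$(ii)'' in Theorem~\ref{thm:main}]
Conditions (I)--(III) hold for all gradient Young measures, and (IV) holds because $\{\det\ge0\}$ is closed.
\end{proof}

For the converse we start from an arbitrary generating sequence and discard it over a small open set \emph{in the target}, selected by a maximal function. There we use a simplicial approximation instead. We first cancel its negatively oriented simplices. We then connect its fibers, since a closed component of a fiber would obstruct any perturbation to positive Jacobian. Finally, we inflate the collapsed simplices. The essential point is that the constants in these operations depend only on $d$, however degenerate the original map is.

Several ideas are borrowed. The selection of the small set imitates Lipschitz truncation \cite{AcF}. The cancellation is Hopf's, and rounding a real cochain to a bounded integral one is a device of quantitative topology \cite{CDMW}. Connecting fibers by tubes comes from the theory of monotone maps; see Walsh \cite{Wal}. Theorem~\ref{thm:counter} builds on the complex form of \v Sver\'ak's example \cite{Sv,Mu}.

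Section~\ref{sc:prelim} prepares the generating sequence, and Sections~\ref{sc:geometry}--\ref{sc:strict} prove ``(ii)$\Rightarrow$(i)''. Corollary~\ref{cor:relax} is proved in Section~\ref{sc:relax} and Theorem~\ref{thm:counter} in Section~\ref{sc:remarks}.

\section{Gradient Young measures and monotone functions}\label{sc:prelim}

From now on $c$ and $C$ denote positive constants depending only on $d$. We write $J_w=\det\nabla w$, with positive and negative parts $J_w^\pm$. We denote the uncentered maximal operator by $\Mx$ and put $q=d-\frac12$. A continuous function is \textbf{monotone} if on each compact set it attains its maximum and its minimum on the boundary of that set. We use three classical facts; see \cite{FG,HK}.

\begin{itemize}
\item[(F1)] A strictly orientation-preserving $u\in W^{1,d}_{\rm loc}$ is continuous and differentiable a.e. The function $\xi\cdot u$ is monotone for each $\xi\in\R^d$. Images and preimages of null sets are null.
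\item[(F2)] Let $U$ be bounded and open and $w\in W^{1,d}(U;\R^d)\cap C(\overline U)$. Let $Y$ be a bounded connected open set that misses $w(\partial U)$, and let $D$ be a union of components of $w^{-1}(Y)$. Then $\int_D\varphi(w)J_w=\deg(w,D,Y)\int_Y\varphi$ for bounded continuous $\varphi$. Moreover, every measurable $E\subset U$ has a subset of full measure whose image has measure at most $\int_E|J_w|$.
\item[(F3)] If $w\in W^{1,q}(B(x,2s))$ has monotone components, then
\[
\osc_{B(x,s)}w\le Cs\Big(s^{-d}\int_{B(x,2s)}|\nabla w|^q\Big)^{1/q}.
\]
A $W^{1,d}$-bounded family of such maps is locally equicontinuous.
\end{itemize}

Until the end of Section~\ref{sc:strict}, $\nu$ is nondegenerate and satisfies (I)--(IV). Condition (III) with $h=\pm\det$ gives $J_u=\int\det\dd\nu_x>0$ a.e., so (F1) applies to $u$.

Let $u$ be differentiable at $x_0$ with $J_u(x_0)>0$. Let $Q$ be the open coordinate cube with center $u(x_0)$ and side $s$, and put $U=u^{-1}(Q)\cap B(x_0,Ls)$. If $L=L(x_0)$ is large and $s$ is small, comparison with the linearization gives
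\[
B(x_0,s/L)\subset U\Subset\Omega,\qquad u(\partial U)\subset\partial Q,\qquad \deg(u,U,Q)=1 .
\]
We call such a set $U$ a \textbf{cell}. By (F1) we have $|\partial U|=0$, so by Vitali's theorem almost all of $\Omega$ is covered by countably many disjoint cells. If $d=2$, monotonicity shows that $U$ contains the interior of every Jordan curve in $U$.

Fix a cell; all preimages will be taken in $U$. For connected open $Y\subset Q$ the set $u^{-1}(Y)$ is nonempty and connected, because by (F2) each of its components has positive degree. Fix concentric open cubes $Q_1\Subset Q_2\Subset Q_3\Subset Q$. Let $\tilde\nu_x=\nu_x$ on $u^{-1}(Q_1)$ and $\tilde\nu_x=\delta_{\nabla u(x)}$ elsewhere in $U$. Since $\tilde\nu_x(\{\det>0\})=1$, every $p$-equiintegrable sequence $(\nabla w_j)$ generating $\tilde\nu$ satisfies
\begin{equation}\label{eq:tight}
\int_UJ^-_{w_j}\to0,\qquad \lim_{t\to\infty}\limsup_{j\to\infty}|\{J_{w_j}\le1/t\}|=0 .
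\end{equation}
In particular, for measurable sets $Z_j\subset U$,
\begin{equation}\label{eq:small}
\int_{Z_j}J_{w_j}\to0\quad\text{implies}\quad|Z_j|\to0 .
\end{equation}

\begin{lemma}\label{lem:prep}
There are $w_j\in W^{1,p}(U;\R^d)\cap C(\overline U)$ with monotone components such that $w_j\to u$ uniformly, $w_j=u$ outside $u^{-1}(\overline Q_1)$, and $(\nabla w_j)$ is $p$-equiintegrable and generates $\tilde\nu$. If $p=\infty$, the bound on $\nabla w_j$ depends only on $\nu$.
\end{lemma}

\begin{proof}
Take a $p$-equiintegrable generating sequence for $\nu$ \cite{KP91,KP94,FMP}. Truncating, cutting off and mollifying its difference from $u$, we obtain $\tilde w_j=u+\psi_j$ with $\psi_j\in C_c^\infty(u^{-1}(Q_1))$ and all the stated properties except monotonicity.

We apply Lebesgue's straightening \cite{Leb}. For scalar $f\in W^{1,p}(U)\cap C(\overline U)$ let $f^\flat(x)$ be the supremum of $\min_Ef$ over all continua $E\subset\overline U$ that join $x$ to $\partial U$. Then $f^\flat\le f$, with equality on $\partial U$. For any continuum $E$ and $x,x'\in E$ we have $f^\flat(x')\ge\min\{f^\flat(x),\min_Ef\}$. Hence $\osc_Ef^\flat\le\osc_Ef$. It follows that $f^\flat$ is continuous, satisfies $|\nabla f^\flat|\le|\nabla f|$, and is locally constant where it differs from $f$. The function $f^*=-(-f^\flat)^\flat\ge f^\flat$ inherits the boundary values, the oscillation bound and these three properties.

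The function $f^*$ is monotone. Indeed, by construction each $x$ is joined to $\partial U$ by continua on which $f^*\le f^*(x)+\eta$, for any $\eta>0$. If $f^*(x)=f^\flat(x)$, it is also joined to $\partial U$ by continua on which $f^*\ge f^\flat\ge f^*(x)-\eta$. Any other point is joined to $\{f^*=f^\flat\}$ by a segment on which $f^*$ is constant.

Let $w_j=\tilde w_j^*$ componentwise and $Z_j=\{w_j\ne\tilde w_j\}$. Then $J_{w_j}=0$ a.e.\ on $Z_j$, while $\int_UJ_{w_j}=\int_UJ_{\tilde w_j}$ because the boundary values agree. Thus $\int_{Z_j}J_{\tilde w_j}=0$, and $|Z_j|\to0$ by \eqref{eq:small}. So $(\nabla w_j)$ generates $\tilde\nu$.

Finally, fix $x\in U$ and an index $i$. Join $u(x)$ to $\partial Q$ by a segment on which the $i$-th coordinate is constant, and which misses $\overline Q_1$ if $u(x)\notin\overline Q_1$. The closure of the preimage of a thin neighborhood of this segment in $Q$ is a continuum joining $x$ to $\partial U$. The oscillation bound on it gives $|w_j^i(x)-\tilde w_j^i(x)|\le4\|\psi_j\|_\infty$, and $w_j^i(x)=u^i(x)$ if $u(x)\notin\overline Q_1$.
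\end{proof}

\section{Geometry of the exceptional set}\label{sc:geometry}

Let $w_j$ be as in Lemma~\ref{lem:prep} and put $g_j=1+\Mx(1_U|\nabla w_j|^q)^{1/q}$. Since $q<p$, the sequence $(g_j)$ is $p$-equiintegrable on $U$. Choose $t_j\to\infty$ so slowly that $t_j^{d+1}\int J^-_{w_j}\to0$, and let
\[
E_j=\{g_j>t_j\}\cup\{J_{w_j}<1/t_j\},\qquad
\mu_j=(w_j)_\#\big[(g_j^d1_{E_j}+t_j^{d+1}J^-_{w_j})\dd x\big].
\]
By \eqref{eq:tight}, $|E_j|\to0$ and $\mu_j(\R^d)\to0$. By (F2) there are open sets $O_j$ with $|O_j|\to0$ that contain $w_j(x)$ for a.e.\ $x$ with $J_{w_j}(x)\le0$. For a small constant $\kappa=\kappa(d)$, to be fixed in Lemma~\ref{lem:conn}, define the open sets
\[
N_j=Q_3\cap\big(\{\Mx\mu_j>\kappa\}\cup O_j\big),\qquad M_j=w_j^{-1}(N_j).
\]
Then $|N_j|\to0$. Since $\int_{M_j}J_{w_j}=|N_j|$, also $|M_j|\to0$.

We fix a large $j$ and drop the index. The map $w$ sends $u^{-1}(\overline Q_1)$ into $Q_2$, so $w=u$ outside $w^{-1}(Q_2)$. Hence $J_w>0$ a.e.\ outside $M$, the map $w\colon M\to N$ is proper, and $M\subset u^{-1}(Q_3)\Subset U$. As $|M|$ is small, the double of any ball in $M$ lies in $U$. If $N$ is empty, $w$ needs no modification.

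We use the Whitney triangulation in the following form. Let $O$ be a bounded open set, and let $\varrho$ be $1$-Lipschitz on $O$ with $0<\varrho\le\dist(\cdot,O^c)$. Then $O$ has a locally finite triangulation whose $d$-simplices $S$ lie in finitely many similarity classes, depending only on $d$, and satisfy
\[
c\varrho(x)\le\diam S\le\varrho(x)/100\qquad(x\in S).
\]
It is obtained by taking the maximal dyadic cubes of diameter at most $\min\varrho/100$ and coning off their faces inductively.

Let $T$ be this triangulation of $N$ for the function $r=\dist(\cdot,N^c)\le C|N|^{1/d}$. We identify a simplex $I$ of $T$ with its set of vertices. Let $\lambda_a$ be the barycentric coordinate function of the vertex $a$, and put
\[
Y_I(s)=\{y\in N:\lambda_a(y)>s\text{ for all }a\in I\},\qquad\delta=\frac1{10(d+1)} .
\]
The set $Y_I(\delta)$ is open and star-shaped. Fix $\varepsilon=\varepsilon(d)\le\frac12$ such that $|\lambda_a(y)-\lambda_a(y')|<\delta/2$ for all $a$ whenever $|y-y'|\le\varepsilon r(y)$.

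For $x\in M$ let $\rho_0(x)$ be the largest radius of a ball $B\subset M$ centered at $x$ with $\osc_Bw\le\varepsilon\inf_Br\circ w$. Call this ball $B_x$. The condition passes to smaller balls, so $\rho_0$ is $1$-Lipschitz. We have $\overline{B}_x\subset M$ and
\begin{equation}\label{eq:lambda}
|\lambda_a\circ w-\lambda_a(w(x))|<\delta/2\quad\text{on }B_x .
\end{equation}
By maximality $\osc_{B_x}w\ge\frac\varepsilon2r(w(x))$, so (F3) gives
\begin{equation}\label{eq:rho0}
r(w(x))\le C\rho_0(x)\inf_{B_x}g .
\end{equation}

\begin{lemma}\label{lem:conn}
If $\kappa=\kappa(d)$ is small enough, then for every $I\in T$:
\begin{itemize}
\item[(i)] $\int_{w^{-1}(Y_I(\delta))}J_w^-<|Y_I(\delta)|$;
\item[(ii)] $w^{-1}(Y_I(2\delta))$ lies in a single component of $w^{-1}(Y_I(\delta))$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $Y=Y_I(\delta)$, and let $r$ denote the value of $r$ at the barycenter of $I$, so that $|Y|\ge cr^d$. If $Y$ misses $Q_2$, then $w=u$ on $w^{-1}(Y)$ and both claims are clear. Otherwise the point of $N^c$ nearest to the barycenter lies in $Q_3$. There $\Mx\mu\le\kappa$, so $\mu(Y)\le C\kappa r^d$. This proves (i) for small $\kappa$.

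By (i) and (F2), no component of $w^{-1}(Y)$ has negative degree. Thus one component has degree one and all others have degree zero. Suppose that a component $D$ of degree zero contains a point $x$ with $w(x)\in Y_I(2\delta)$. Then $B_x\subset D$ by \eqref{eq:lambda}, and $g\ge cr/\rho_0(x)$ on $B_x$ by \eqref{eq:rho0}. Hence
\[
|B_x\cap E|\,(cr/\rho_0(x))^d\le\mu(Y)\le C\kappa r^d .
\]
For small $\kappa$, at least half of $B_x$ therefore lies outside $E$. On that part $g\le t$ and $J_w\ge1/t$. It follows that $\rho_0(x)\ge cr/t$ and
\[
ct^{-d-1}r^d\le\int_DJ_w^+=\int_DJ_w^-\le C\kappa\,t^{-d-1}r^d .
\]
This is impossible for small $\kappa$.
\end{proof}

We need a mesh size that also resolves the gradient. Put
\[
\rho_1(x)=\min\Big\{\rho_0(x),\frac{r(w(x))}{\inf_{B_x}g}\Big\},\qquad
\rho(x)=\inf_{x'\in M}\big(\rho_1(x')+|x-x'|\big).
\]
The function $\rho\le\rho_0$ is $1$-Lipschitz and positive, and
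\begin{equation}\label{eq:rho}
\frac{r(w(x))}{\rho(x)}\le Cg(x),\qquad
\frac1{|B_x|}\int_{B_x}|\nabla w|^{d-1}\le\Big(\frac{r(w(x))}{\rho(x)}\Big)^{d-1}.
\end{equation}
The second bound follows from $\rho\le\rho_1$ and the definition of $g$. For the first bound and for positivity, let $B'=B(x,\rho_0(x)/2)$. If $|x-x'|<\rho_0(x)/4$, then $B'\subset B_{x'}$, so $\rho_1(x')\ge c\,r(w(x))/\inf_{B'}g$ by \eqref{eq:rho0}. For all other $x'$, \eqref{eq:rho0} gives the same lower bound for $|x-x'|$.

Let $K$ be the Whitney triangulation of $M$ for $\rho$. By \eqref{eq:lambda}, each $\lambda_a\circ w$ oscillates by less than $\delta/2$ on each simplex of $K$.

\section{Weakly orientation-preserving replacements}\label{sc:weak}

We call $d$-simplices \textbf{chambers} and $(d-1)$-simplices \textbf{facets}. A \textbf{gallery} is a sequence of chambers in which consecutive members share a facet. The chambers that meet a connected open set are joined by galleries among themselves. The chambers that contain a given face are joined by galleries crossing only facets that contain this face. To \textbf{star} a face is to perform the stellar subdivision at its barycenter; this destroys exactly the faces containing it. Joins are denoted by $*$.

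A \textbf{coloring} $\chi$ assigns a vertex of $T$ to each vertex of a subdivision of $K$, in such a way that the color set $\chi(S)$ of each face $S$ is a simplex of $T$. It defines a simplicial map $v\colon M\to N$. A chamber is \textbf{full} if it has $d+1$ colors; on all other chambers $J_v=0$. A coloring is \textbf{controlled} if
\begin{itemize}
\item each chamber of $K$ is subdivided according to one of at most $C$ affine patterns, which depend only on $d$, and
\item for every $x$, the points $v(x)$ and $w(x)$ are joined by a chain of at most $C$ simplices of $T$.
\end{itemize}
In this case $v$ is proper, and \eqref{eq:rho} gives
\begin{equation}\label{eq:control}
|v-w|\le C\,r\circ w,\qquad|\nabla v|\le C\,\frac{r\circ w}\rho\le Cg .
\end{equation}

\begin{proposition}\label{prop:color}
There is a controlled coloring with the following properties.
\begin{itemize}
\item[(i)] Each chamber of $T$ is the color set of exactly one chamber, and $J_v>0$ on the latter.
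\item[(ii)] Each chamber $S$ that is not full begins a gallery whose last member has strictly more colors, while its other members and all facets crossed have color set $\chi(S)$.
\end{itemize}
\end{proposition}

\begin{proof}
Color each vertex $x$ of $K$ by a vertex $a$ that maximizes $\lambda_a(w(x))$. Then $\lambda_a\circ w>9\delta$ on every chamber in which the color $a$ occurs. So this is a controlled coloring. We modify it in five steps.

\step{Step 1: Cancellation.}
Fix a chamber $\sigma$ of $T$, and let $r$ denote the value of $r$ at its barycenter. Let $D$ be the component of $w^{-1}(Y_\sigma(\delta))$ given by Lemma~\ref{lem:conn}(ii). Let $\Rc$ be the finite set of chambers of $K$ meeting $D$, and let $R$ be the interior of their union. On $\overline R$ we have $\lambda_a\circ w>\delta/2$ for all $a\in\sigma$. Thus $w$ and $v$ map $\overline R$ into $\sigma$, and the sets $\overline R$ belonging to different $\sigma$ are disjoint. All chambers with color set $\sigma$ belong to $\Rc$.

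Let $\omega=\varphi\dd y$, where $\varphi$ is smooth and supported in $Y_\sigma(5\delta)$, with $0\le\varphi\le Cr^{-d}$ and $\int\varphi=1$. For $S\in\Rc$ the number $n(S)=\int_Sv^*\omega\in\{0,\pm1\}$ is the degree of $v\colon\partial S\to\partial\sigma$. For $\Ac\subset\Rc$ let $\partial\Ac$ be the set of facets between $\Ac$ and $\Rc\setminus\Ac$. We claim that
\begin{equation}\label{eq:cut}
\sum_{S\in\Rc}n(S)=1,\qquad\Big|\sum_{S\in\Ac}n(S)\Big|\le C+C\,\#\partial\Ac .
\end{equation}

For $h\in\R^d$ with $|h|<\frac12$, the map $x\mapsto x+\rho_0(x)h$ is an orientation-preserving bi-Lipschitz homeomorphism of $M$. Put $w_h(x)=w(x+\rho_0(x)h)$. By \eqref{eq:lambda}, $w_h(\overline R)\subset\sigma$, and $w_h^*\omega$ is supported in $D$. Its integral is $1$, and its total variation is at most $C$ by Lemma~\ref{lem:conn}(i). The straight-line homotopy from $v$ to $w_h$ yields a $(d-1)$-form $\gamma_h$ on $R$ with
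\[
\mathrm d\gamma_h=w_h^*\omega-v^*\omega,\qquad|\gamma_h|\le Cr^{1-d}(|\nabla w_h|+|\nabla v|)^{d-1}.
\]
This form vanishes near $\partial R$. Indeed, a point $x\in\partial R$ is not in $D$, so $\lambda_a(w(x))\le2\delta$ for some $a\in\sigma$. Near $x$ we then have $\lambda_a\circ v=0$ and $\lambda_a\circ w_h<3\delta$, and the homotopy misses $\supp\varphi$.

Let $\gamma$ be the average of $\gamma_h$ over $h$. By \eqref{eq:rho} and \eqref{eq:control}, $|\gamma|\le C\rho^{1-d}$. Each facet has area at most $C\rho^{d-1}$. Testing $\mathrm d\gamma$ with Lipschitz approximations to the indicator function of $\bigcup\Ac$ now gives \eqref{eq:cut}.

Choose $S_\sigma\in\Rc$ and put $n'=n-1_{\{S_\sigma\}}$. Since $\Rc$ is connected by galleries, \eqref{eq:cut} gives $|\sum_{\Ac}n'|\le C\#\partial\Ac$ for all $\Ac\subset\Rc$. By the integral max-flow min-cut theorem there are integers $f(S,S')=-f(S',S)$, indexed by adjacent members of $\Rc$, with
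\[
|f|\le C,\qquad\sum_{S'}f(S,S')=n'(S).
\]
On the facet $F=S\cap S'$, change $v\colon F\to\partial\sigma$ relative to $\partial F$ by inserting a sphere of degree $-f(S,S')$, where $F$ is oriented as part of $\partial S$. Afterwards $v\colon\partial S\to\partial\sigma$ has degree $0$ for $S\ne S_\sigma$ and degree $1$ for $S=S_\sigma$. By Hopf's theorem it extends in the first case to a map $S\to\partial\sigma$. In the second case it extends to a map that sends one interior simplex onto $\sigma$, affinely and preserving orientation, and sends the rest of $S$ into $\partial\sigma$.

A map of finite complexes that is simplicial on a subcomplex is homotopic, relative to that subcomplex, to a map that is simplicial on a subdivision leaving the subcomplex intact \cite{Zee}. So all these modifications can be taken simplicial, first on the facets and then on the chambers. Only boundedly many combinatorial configurations occur, and we fix one solution for each. This gives a controlled coloring satisfying (i).

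Let $V_a$ be the component of $\{\lambda_a\circ w>\delta/2\}$ that contains $w^{-1}(Y_{\{a\}}(2\delta))$; it exists by Lemma~\ref{lem:conn}(ii). Since $\overline R\subset V_a$ for $a\in\sigma$, all vertices of color $a$ lie in $V_a$. Moreover,
\begin{equation}\label{eq:star}
\lambda_a\circ w>0\quad\text{on every chamber in which the color $a$ occurs.}
\end{equation}

\step{Step 2: Transversals and barycentric subdivision.}
For $I\in T$, an \textbf{$I$-transversal} is a face that is mapped bijectively onto $I$. These faces are the nodes of a finite graph $\Gamma_I$. Two nodes are adjacent if they differ in one vertex and their union is a face, which we regard as the edge between them. Any two nodes in a common face are connected in $\Gamma_I$.

If $\Gamma_I$ is connected, then (ii) holds for all chambers $S$ with color set $I$. Indeed, some full chamber contains a node by (i). We can reach it from $S$ by a gallery crossing only facets that contain nodes, and we stop at the first chamber with more colors.

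If $|I|=d$, each node lies in two chambers, and each of these is either full or an edge of $\Gamma_I$. By (i), exactly two full chambers occur. Hence
\begin{equation}\label{eq:cycles}
\text{for $|I|=d$, one component of $\Gamma_I$ is a path and all others are cycles.}
\end{equation}

We shall repeatedly use the following operation. Order the colors linearly, and order the vertices linearly so that $\chi$ is nondecreasing. Pass to the barycentric subdivision, whose faces are chains of old faces, and give the barycenter of a face $\alpha$ the color of $\max\alpha$.

A new $I$-transversal is a chain $\alpha_1\subset\dots\subset\alpha_k$ whose maxima $x_1<\dots<x_k$ form an old transversal $\gamma$. We say that it lies over $\gamma$. Replacing $\alpha_i$ by $\{x_1,\dots,x_i\}$ for $i=1,\dots,k$ in turn connects it to the chain $\gamma^*$ of initial segments of $\gamma$. If $\gamma$ and $\gamma'$ are adjacent, the chain of initial segments of $\gamma\cup\gamma'$ contains transversals over both. Thus the operation disconnects no component of $\Gamma_I$ and creates no new one. Over a full chamber $\gamma$ lies only $\gamma^*$, with the same orientation. So (i) is preserved, and so is \eqref{eq:star}.

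In Steps 3 and 4 we assume $d\ge3$ and make all $\Gamma_I$ with $|I|\le d$ connected, in order of increasing $|I|$. The simplices of $T$ of a given dimension can be split into at most $C$ classes, such that no chamber of $T$ meets two members of one class. The members of a class are treated simultaneously, and their modifications take place in different chambers. Each class requires one barycentric subdivision and at most $d+2$ starrings per chamber. Hence the coloring remains controlled.

\step{Step 3: The graphs $\Gamma_{\{a\}}$.}
Apply the operation of Step 2, with the colors $a$ of the current class as the largest ones. The new chambers in an old chamber $S$ correspond to the orderings of its vertices. Let $\Ec$ consist of those new chambers, in old chambers $S$ meeting $V_a$, whose ordering begins with the largest or the second largest vertex of $S$. Each of them has at most two colors.

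The set $\Ec$ is connected by galleries. Inside $S$ this follows by transposing neighbors in the ordering. To cross an old facet $F$, use an ordering of $F$ that begins with $\max F$, which is largest or second largest on both sides.

Star every member of $\Ec$, and then every facet shared by two members. Give all new vertices the color $a$. Since $\lambda_a\circ w>0$ on these chambers, \eqref{eq:star} persists, and so we still have a coloring. The affected chambers have at most $3\le d$ colors, so (i) persists. No $1$-simplex is destroyed, because $d\ge3$. The graphs of the other colors are therefore unchanged by the starring.

The new vertices form a connected subgraph of $\Gamma_{\{a\}}$. Every other node is connected to a vertex of color $a$ from Step 1. That vertex lies in $V_a$, and hence in some $S$ as above. It is connected to $\max S$, which has color $a$ and is adjacent to a new vertex. Thus $\Gamma_{\{a\}}$ is connected.

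\step{Step 4: The graphs $\Gamma_I$ with $2\le|I|\le d$.}
Choose $a\in I$ and put $I_0=I\setminus\{a\}$, so that $\Gamma_{I_0}$ is already connected. Apply the operation of Step 2, with an order in which the colors of the sets $I_0$ are the largest and the colors $a$ come next.

Call a new $I_0$-transversal \emph{inner} if all vertices of its smallest member $\alpha_1$ have colors in $I_0$. Let $\Ec$ be the set of chambers that contain an inner transversal. By the choice of the order, these chambers have color set $I_0$. The paths of Step 2 connect any two inner transversals through inner ones. Hence $\Ec$ is connected by galleries crossing only facets with color set $I_0$.

Each component of $\Gamma_I$ contains a node $\gamma^*$, where $\gamma=\{x_0<x_1<\cdots\}$ and $\chi(x_0)=a$. Choose one chamber containing such a node, and call it the \emph{door} of the component. All its vertices except $x_0$ have colors in $I_0$. The chamber across the facet opposite to $x_0$ arises by replacing $\{x_0\}$ with $\{x_1\}$ in the chain, so it belongs to $\Ec$.

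The doors and the members of $\Ec$ thus form a finite connected graph, whose edges are the shared facets with color set $I_0$. Choose a spanning tree and root it at a door. If $|I|=d$, take as root the door of the path in \eqref{eq:cycles}. Star the facets of the tree in order of their distance from the root, and give each new vertex the color $a$.

Consider the moment when a facet $F$ is starred, with new vertex $z$. The chamber beyond $F$ is an untouched $F*y$ with $\chi(y)\in I$. The chamber on the side of the root is $F*x$ with $\chi(x)=a$: either it is the root, or $x$ is the vertex created on the preceding facet of the tree. Only faces with colors in $I$ change. So (i) persists, and we need only examine $\Gamma_{I'}$ for $I'\subset I$.

\emph{Nodes.} No node is destroyed, because $F$ has a repeated color. A new node has the form $\gamma*z$. If $y\in\gamma$, it is adjacent to the node obtained by exchanging $y$ for a vertex of $F$ of the same color. If $y\notin\gamma$, it is adjacent to $\gamma*x$. So every new node is connected to an old node in $F*x$. If $F*y$ is a door, take an $I_0$-transversal $\gamma\subset F$. The path $\gamma*x,\ \gamma*z,\ \gamma*y$ then joins the component of this door to that of $F*x$.

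\emph{Edges.} An edge has just one more vertex than it has colors, so an edge can be destroyed only if $|I|=d$. Then $F$ contains exactly two $I_0$-transversals $\gamma_1$ and $\gamma_2$. The destroyed edges are $F$, $F*x$ and, if it is a door, $F*y$. Forgetting the vertex of color $a$ maps paths in $\Gamma_I$ to paths in $\Gamma_{I_0}$. To bypass all these edges it therefore suffices to connect $\gamma_1*z$ to $\gamma_2*z$ in $\Gamma_I$.

If $F*y$ is a door, it lies on a cycle that is still intact, and we use the rest of that cycle. Otherwise, exchange the vertex of color $\chi(y)$ for $y$ in both $\gamma_1$ and $\gamma_2$. The resulting nodes are equal or adjacent. This gives a path from $\gamma_1$ to $\gamma_2$ in $F*y$ all of whose edges contain $y$. Its join with $z$ is the required path.

By induction, the $I$-transversals in $F*x$ always belong to the component of the root. So $\Gamma_I$ is connected at the end, and no other graph has become disconnected. This proves the proposition for $d\ge3$.

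\step{Step 5: The case $d=2$.}
Start from the coloring of Step 1. For an edge $I$ of $T$ with midpoint $y$, each cycle of $\Gamma_I$ determines a simple closed polygon $L$ on which $v=y$. It passes through the midpoints of the edges that are the nodes of the cycle. Different polygons are disjoint.

By \eqref{eq:star}, $w(L)\subset\overline B(y,r(y)/100)$. The interior $D$ of $L$ lies in $U$, and $w$ has monotone components. Hence $w(D)\subset B(y,r(y)/50)$. In particular $D\subset M$, and by properness each point lies inside only finitely many polygons. Since $v$ is constant on $L$, we have $\int_DJ_v=0$, so $D$ contains no full triangle.

The outer endpoints of the edges crossed by $L$ all have the same color. For each outermost $L$, give this color to all vertices inside $L$. The new coloring is controlled and satisfies (i). All cycles have disappeared and the paths are unchanged, so (ii) holds for triangles with two colors. It also holds for triangles with one color $a$: there are only finitely many of them, so a gallery among them leads to an edge on the boundary of their union.
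\end{proof}

\section{Strictly orientation-preserving generating sequences}\label{sc:strict}

\begin{proposition}\label{prop:inflate}
There is a locally Lipschitz map $\tilde v\colon M\to N$ such that
\[
J_{\tilde v}>0\ \text{a.e.},\qquad|\tilde v-w|\le C\,r\circ w,\qquad|\nabla\tilde v|\le Cg .
\]
\end{proposition}

\begin{proof}
Take the coloring of Proposition~\ref{prop:color}. Define the parent of a chamber that is not full to be the second member of a shortest gallery as in (ii). The parent has either more colors, or the same colors and a shorter gallery. We obtain a forest whose roots are the full chambers. The tree whose root has color set $\sigma$ is mapped into $\sigma$, so it is finite.

We treat each tree separately, from the root outwards, with a parameter $\eta\in(0,\frac12)$. Initially $\tilde v=v$. Let $S=F*y$ be a chamber whose parent $S'=F*x$ has been treated. Thus $J_{\tilde v}>0$ a.e.\ on $S'$, and still $\tilde v=v$ on $S$, including $F$. Since $\chi(F)=\chi(S)$, some vertex $y'$ of $F$ has the same color as $y$.

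For $\xi\in F$ let $\ell(\xi)$ be its barycentric coordinate at $y'$, and let $\beta(\xi)$ be the product of all its barycentric coordinates in $F$. The map
\[
(\xi,s)\mapsto\xi+s^+(x-y')+s^-(y-y')
\]
identifies $\{|s|\le\ell(\xi)\}$ with $P=S\cup S'$. In these coordinates $v(\xi,s)=v(\xi)+s^+e$, where $e=v(x)-v(y')$. Define
\[
b(\xi,s)=\beta(\xi)(\ell(\xi)-|s|),\qquad\Pi(\xi,s)=(\xi,\,s^++\eta b(\xi,s)).
\]
The map $\Pi\colon P\to S'$ is Lipschitz, uniformly in $\eta$. The $s$-derivative of its last component is $\eta\beta$ for $s<0$ and $1-\eta\beta$ for $s>0$. So $\Pi$ is an orientation-preserving, locally bi-Lipschitz homeomorphism between the interiors of $P$ and $S'$.

Replace $\tilde v$ on $P$ by $\tilde v\circ\Pi$, which has positive Jacobian a.e. This does not change $\tilde v$ on $\partial P$. Indeed, $b=0$ there, so $\Pi$ is the identity for $s\ge0$, while for $s<0$ we have $\tilde v(\xi,0)=v(\xi,0)=v(\xi,s)$. Since $v\circ\Pi=v+\eta be$, the error $\tilde v-v$ is replaced by $(\tilde v-v)\circ\Pi+\eta be$.

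After finitely many steps the whole tree has been treated, and $|\nabla\tilde v-\nabla v|=O(\eta)$ on it. We choose $\eta$, depending on the tree, so that this error is at most $1\le g$. The tree is still mapped into $\sigma$, and $\tilde v=v$ on the boundary of its union. The estimates now follow from \eqref{eq:control}.
\end{proof}

\begin{proof}[Proof of ``(ii)$\Rightarrow$(i)'' in Theorem~\ref{thm:main}]
On a cell $U$, let $v_j$ be the map of Proposition~\ref{prop:inflate} on $M_j$, and let $v_j=w_j$ elsewhere. The difference $v_j-w_j$ belongs to $W^{1,p}(M_j)$ and tends to zero at $\partial M_j$. Hence $v_j\in W^{1,p}(U)$, and $\nabla v_j=\nabla w_j$ a.e.\ outside $M_j$. So $v_j$ is strictly orientation-preserving. It equals $u$ outside $u^{-1}(\overline Q_3)$, and $v_j\to u$ uniformly because $|N_j|\to0$. Since $|\nabla v_j|\le Cg_j$ and $|M_j|\to0$, the sequence $(\nabla v_j)$ is $p$-equiintegrable and generates $\tilde\nu$.

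Carry this out on finitely many disjoint cells, and keep $u$ elsewhere. Then let the cells exhaust almost all of $\Omega$, and let $Q_1$ increase to $Q$ in each of them. The resulting Young measures converge to $\nu$, together with their $p$-th moments if $p<\infty$. A diagonal sequence $(u_j)$ therefore generates $\nu$. For $p<\infty$ we can also require $\int|\nabla u_j|^p\to\int\!\int|A|^p\dd\nu_x\dd x$, which implies $p$-equiintegrability. For $p=\infty$ the gradient bound is uniform by Lemma~\ref{lem:prep}.

Finally, on each cell $u_j$ and $u$ have positive Jacobian and the same boundary values. By (F1), (F2) and the area formula, the number of preimages of a.e.\ point under either map equals their common degree.
\end{proof}

\section{Relaxation of integral functionals}\label{sc:relax}

\begin{proof}[Proof of Corollary~\ref{cor:relax}]
If $v$ is admissible on the left, then $\delta_{\nabla v}$ is admissible on the right and has the same energy. If $\nu$ is admissible on the right, Theorem~\ref{thm:main} provides admissible maps $u_j$ whose gradients generate $\nu$ and are $p$-equiintegrable. Their energies converge to that of $\nu$.
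\end{proof}

For $p<d$ the relaxation theorem of \cite{KRW} allows all measures with (I)--(IV) on the right-hand side. Remark~\ref{rk:relax} shows that this can fail for $p\ge d$, even for the identity as boundary datum.

\section{Remarks on the nondegeneracy condition}\label{sc:remarks}

\subsection{A macroscopic obstruction}
Let $x_0\in\Omega$ and $u(x)=-|x-x_0|^2e_1$. The measure $\delta_{\nabla u}$ satisfies (I)--(IV). If it were generated by a $W^{1,d}$-bounded strictly orientation-preserving sequence, then $u^1$ would be monotone by (F1) and (F3). But $u^1$ has a strict maximum. So nondegeneracy cannot be omitted in any dimension, even if no boundary values are prescribed.

\subsection{A microscopic obstruction}
We now hide such a maximum inside a rigid microstructure.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Identify $\R^8$ with $\C^4$. For $z\in\C^d$ and $\zeta\in\C^{d-1}$ let $A(z,\zeta)$ be the complex $4\times d$ matrix with rows
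\[
\sum_{k\text{ odd}}z_ke_k,\qquad\sum_{k\text{ even}}z_ke_k,\qquad
\sum_{k\text{ odd}}\zeta_k(e_k+e_{k+1}),\qquad\sum_{k\text{ even}}\zeta_k(e_k+e_{k+1}).
\]
Let
\[
\Sigma=\{A(z,\zeta):|z_k|=k+1,\ \zeta_k=z_kz_{k+1}\text{ for all }k\}.
\]
All members of $\Sigma$ have the same norm $R>0$. The choice $z_k=(k+1)e^{ix_k}$ gives the gradient of a periodic map $\Phi\colon\R^d\to\C^4$, which we regard as $\R^d$-valued by appending zeros. Let $P=\operatorname{diag}(1,\dots,1,0)$, let $\mu$ be the distribution of $P+\nabla\Phi$ over a period cell, and put
\[
\nu=\tfrac12\mu+\tfrac12\delta_{P+2e_d\otimes e_d}.
\]
The barycenter of $\nu$ is the identity. To generate $\nu$, laminate $P$ and $P+2e_d\otimes e_d$, and add much finer copies of $\Phi$, cut off inside the layers with gradient $P$. As $d\ge9$, the last row of the gradient vanishes in those layers. So these uniformly Lipschitz maps have nonnegative Jacobian, and (I)--(IV) hold.

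\step{Step 1: The set $\Sigma\cup\{0\}$ is stable under weak limits.}
Within the linear space of all $A(z,\zeta)$, this set is defined by the equations
\[
z_kz_{k+1}=\zeta_k,\qquad\bar z_k\zeta_k=(k+1)^2z_{k+1},\qquad\bar z_{k+1}\zeta_k=(k+2)^2z_k\qquad(1\le k<d).
\]
Columns $k$ and $k+1$ contain the rows $(z_k,0)$, $(0,z_{k+1})$ and $(\zeta_k,\zeta_k)$. So each left-hand side is a linear combination of real $2\times2$ minors, and minors are weakly continuous. Consequently, if $F_j\rightharpoonup F$ in $W^{1,d}_{\rm loc}$ and $\dist(\nabla F_j,\Sigma\cup\{0\})\to0$ in $L^2_{\rm loc}$, then $\nabla F\in\Sigma\cup\{0\}$ a.e.

\step{Step 2: Entire solutions.}
Let $F=(F^1,\dots,F^4)\colon\R^d\to\C^4$ be a nonaffine Lipschitz map with $\nabla F=A(z,\zeta)\in\Sigma\cup\{0\}$ a.e. We claim that
\begin{equation}\label{eq:wave}
z_k=c_ke^{i\lambda x_k}\qquad\text{with constants }\lambda\in\R\setminus\{0\},\ |c_k|=k+1 .
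\end{equation}
The function $F^1$ depends only on the odd variables and $F^2$ only on the even ones. As $z_1$ and $z_2$ vanish simultaneously, either $\nabla F=0$ a.e.\ or $\nabla F\in\Sigma$ a.e. So the latter holds.

The form of the last two rows gives $(\partial_k-\partial_{k+1})(z_kz_{k+1})=0$. The two factors depend on disjoint sets of variables. Hence $\partial_kz_k=i\lambda z_k$ with one constant $\lambda$ for all $k$, and $\lambda$ is real because $|z_k|$ is constant.

If $\lambda=0$, then $F^1$ and $F^2$ are Lipschitz polynomials, so $\nabla F$ is constant, which is excluded. Thus $\lambda\ne0$, and $F^1,F^2$ are polynomials in the $e^{i\lambda x_k}$ of degree at most one in each. A trigonometric polynomial of constant modulus is a monomial, so each $z_k$ is a monomial. If $z_k$ involved $x_l$ for some $l\ne k$, then $z_l=z_k$, contradicting $|z_l|\ne|z_k|$. This proves \eqref{eq:wave}.

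\step{Step 3: Blow-up.}
Suppose that a $W^{1,d}$-bounded strictly orientation-preserving sequence $(u_j)$ generates $\nu$. Let $F_j$ consist of the first eight components of $u_j-Px$. Then $\nabla F_j\rightharpoonup0$ and $\dist(\nabla F_j,\Sigma\cup\{0\})\to0$ in $L^2$. Moreover, $\nabla F_j$ is close to $\Sigma$ on asymptotically half of $\Omega$.

By the weak-type maximal inequality there are Lebesgue points $x_j$ of $\nabla F_j$, in a fixed compact subset of $\Omega$, such that $|\nabla F_j(x_j)|>R/2$ and
\[
\sup_j\Mx\big(1_\Omega|\nabla u_j|^d\big)(x_j)<\infty,\qquad
\Mx\big(1_\Omega\dist^2(\nabla F_j,\Sigma\cup\{0\})\big)(x_j)\to0 .
\]
For fixed small $s$, the mean of $\nabla F_j$ on $B(x_j,s)$ tends to zero. So there are radii $s_j\to0$ for which this mean has norm exactly $R/2$.

A subsequence of the maps $s_j^{-1}(u_j(x_j+s_jx)-u_j(x_j))$ converges weakly in $W^{1,d}_{\rm loc}(\R^d)$ to a map $\hat u$. By (F1) and (F3) the convergence is locally uniform, and $\hat u^1+\hat u^3$ is monotone. Let $F$ consist of the first eight components of $\hat u-Px$. By Step 1, $\nabla F\in\Sigma\cup\{0\}$ a.e. The mean of $\nabla F$ on the unit ball has norm $R/2$, so $F$ is not affine. Therefore \eqref{eq:wave} holds, and
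\[
\hat u^1+\hat u^3=x_1+x_3+\operatorname{Re}(F^1+F^2)=\sum_{k=1}^d\phi_k(x_k),
\]
where $\phi_k'(s)=\operatorname{Re}(c_ke^{i\lambda s})+\epsilon_k$ and $\epsilon_k\in\{0,1\}$. Since $|c_k|>1$, each $\phi_k$ has a strict local maximum. Hence so does their sum, which contradicts monotonicity.
\end{proof}

\begin{remark}\label{rk:relax}
Let $d\ge9$, take $\nu$ as above, and put $f(A)=\dist(A,\supp\nu)^p$ and $\bar u(x)=x$. Then $\nu$ has zero energy, but the left-hand side in Corollary~\ref{cor:relax} is positive. Otherwise, take a sequence $(u_j)$ with energy tending to zero, and extend the corresponding $F_j$ by zero. By Step 1, any weak limit is a compactly supported solution of the inclusion in Step 2, and so it vanishes. Since $\partial_du_j^d$ has mean one, $\nabla F_j$ is close to $\Sigma$ on asymptotically half of $\Omega$. Step 3 then gives the same contradiction.
\end{remark}

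\end{document}
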